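\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Integer points in translated balls and ovals]{Sharp $L^p$ estimates for the number of integer points in translated balls and ovals of almost every size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For almost all radii, we find the exponent of growth of every $L^p(\T^d)$ norm of the lattice point discrepancy of a translated ball, in all dimensions $d\neq3$. When $d\geq4$ the critical index is $2d/(d-3)$. In the plane the bound $R^{1/2}$ holds for all translations simultaneously, and for every smooth oval.
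\end{abstract}

\maketitle

Let $\Omega\subset\R^d$, $d\geq2$, be a convex body whose boundary is $C^\infty$ with positive Gaussian curvature, and put $e(t)=\exp(2\pi it)$. Our subject is the size of the discrepancy
\[
\D(R\Omega-x)=\sum_{k\in\Z^d}\chi_{R\Omega-x}(k)-R^d|\Omega|
\ \sim\sum_{n\in\Z^d\setminus\{0\}}R^d\,\widehat{\chi_\Omega}(Rn)\,e(n\cdot x)
\]
as a function of the translation $x\in\T^d$.

Kendall \cite{Ke} deduced from this Fourier series that the $L^2(\T^d)$ norm is $O(R^{(d-1)/2})$. For the supremum, Hlawka \cite{Hl} and Herz \cite{He} obtained $O(R^{d(d-1)/(d+1)})$. In the plane one expects $O(R^{1/2+\eps})$, but already for the disc and $x=0$ this is the Gauss circle problem, where a recent preprint \cite{CGZZ} reaches the exponent $209/335$. It is therefore natural to ask for which $p$ Kendall's bound survives in $L^p$. Huxley \cite{Hu} reached $p=4$ in the plane, with the loss of a logarithm, and raised the question in higher dimensions. Brandolini, Colzani, Gigante and Travaglini \cite{BCGT} then proved
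\[
\|\D(R\Omega-x)\|_{L^p(\T^d)}\leq CR^{(d-1)/2}\qquad\text{for }p<2d/(d-1).
\]

Colzani, Gariboldi and Gigante enlarged this range by averaging over $R$. In \cite{CGG2} they reached $p<2(d-1)/(d-2)$ for $d\geq3$, $p<54/11$ for ovals, and $p<6$ for ellipses. In \cite{CGG1} they studied the smaller quantity
\begin{equation}\label{mixed}
\Big\{\int_{\T^d}\Big(\frac1T\int_T^{2T}\big|R^{-(d-1)/2}\D(R\Omega-x)\big|^2dR\Big)^{p/2}dx\Big\}^{1/p},
\end{equation}
also with more general averages in $R$. For $d\geq4$ they showed that it is bounded if $p<(2d-4)/(d-3)$, and unbounded for the ball if $p>2d/(d-3)$. They posed the gap as an open problem.

We answer Huxley's question for balls of almost every radius, in all dimensions but three. If $B$ is the unit ball and $d\geq4$, Theorem \ref{ball} gives
\[
\Big\{\frac1T\int_T^{2T}\|\D(RB-x)\|_{L^p(\T^d)}^2\,dR\Big\}^{1/2}\leq
\begin{cases}
CT^{(d-1)/2}&\text{if }p<2d/(d-3),\\
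C_\eps T^{d-2-d/p+\eps}&\text{if }p\geq2d/(d-3),
\end{cases}
\]
and shows that both exponents are attained for most $R$. By Minkowski's inequality, this also closes the gap for \eqref{mixed} in the case of the ball. In the plane there is no critical index at all. For every smooth oval, Theorem \ref{plane} gives
\[
\Big\{\frac1T\int_T^{2T}\sup_{x\in\T^2}|\D(R\Omega-x)|^6\,dR\Big\}^{1/6}\leq CT^{1/2}.
\]
Thus for most $R$ the bound conjectured in the circle problem holds for all centres at once. Mean values and limit laws with a fixed centre are classical, see \cite{Bl,HB,ISS}. Here the centre may depend on $R$.

These results are not estimates for each individual $R$. In dimension three, and for general bodies in higher dimensions, we obtain a larger range than the earlier ones (Corollary \ref{general}), but we do not claim that it is sharp.

The proofs use the decoupling theorem of Bourgain and Demeter \cite{BD1} to control the moderate values of the discrepancy, and the circle method to locate the large ones. Decoupling has been applied in a different way to the centred circle problem in \cite{LY,CGZZ}. For the circle method in related questions see \cite{BB,Bo}.

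We fix some notation. Translating $\Omega$ does not change the norms above, so we assume that the origin is an interior point, and we let $h(\xi)=\max_{y\in\Omega}\xi\cdot y$. The number $T$ is large, and $T\leq R\leq2T$ unless otherwise stated. We write $\|\cdot\|_p$ for the norm of $L^p(\T^d)$, and
\[
\Delta(R,x)=R^{-(d-1)/2}\D(R\Omega-x),\qquad
\E\,Y=\frac1T\int_T^{2T}Y(R)\,dR,\qquad
[f]_p=\big\{\E\|f(R,\cdot)\|_p^2\big\}^{1/2}.
\]
By H\"older's inequality, $\log[f]_p$ is a convex function of $1/p$. The number $\eps>0$ is arbitrarily small and $J$ is arbitrarily large. Both may change from line to line. The constants implied by $\lesssim$ may depend on $\eps$, $J$, $p$ and $\Omega$. The following remark will be used repeatedly.

\begin{lemma}\label{split}
Let $2\leq r<p<+\infty$. If $|f(R,x)|\leq Y(R)+Z(R,x)$ with $Y,Z\geq0$, then
\[
[f]_p^p\lesssim[Z]_p^p+(\E\,Y^2)^{(p-r)/2}\,[f]_r^r.
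\]
\end{lemma}

\begin{proof}
At each point either $|f|\leq2Z$ or $|f|^p\leq(2Y)^{p-r}|f|^r$. Hence $\|f\|_p\lesssim\|Z\|_p+Y^{1-r/p}\|f\|_r^{r/p}$. Square this and apply H\"older's inequality in $R$.
\end{proof}

The letter $N$ will denote one of the numbers $1,2,4,\dots$. By a \emph{block} we mean a sum
\[
F_N(R,x)=N^{-(d+1)/2}\sum_{n\in\Z^d}\psi(n/N)\,e\big(Rh(n)+n\cdot x\big),
\]
where $\psi$ is supported in $\{1/2\leq|\xi|\leq2\}$ and each derivative of $\psi$ is $O(1)$. When $\Omega=B$ we require $\psi$ to be radial. Clearly
\begin{equation}\label{trivial}
\|F_N\|_2\lesssim N^{-1/2},\qquad\|F_N\|_\infty\lesssim N^{(d-1)/2}.
\end{equation}
Fix a real radial function $\psi_0$ of this kind with $\sum_N\psi_0(\xi/N)=1$ for $|\xi|\geq1$. Multiplying the Fourier coefficients in $x$ by $\psi_0(n/N)$ defines the dyadic pieces $\Delta_N$ of $\Delta$, and likewise the pieces $\Delta^\pm_N$ of the functions in the next lemma.

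\begin{lemma}\label{smooth}
For $0<\delta\leq1$ there are functions $\Delta^\pm=\sum_N\Delta_N^\pm$ with the following properties.

\textbf{(1)} At every point, $\Delta^--C\delta T^{(d-1)/2}\leq\Delta\leq\Delta^++C\delta T^{(d-1)/2}$.

\textbf{(2)} Each of the functions $\Delta_N$ and $(1+\delta N)^J\Delta_N^\pm$ has the form
\[
\operatorname{Re}\sum_{j=0}^dc_j(R)F_{N,j}(R,-x)+O\big((NT)^{-1}\big),
\]
where $c_j(R)=O(1)$ and the $F_{N,j}$ are blocks.
\end{lemma}

\begin{proof}
(1) Let $\varphi\geq0$ be smooth and radial, with integral one and support in $\Omega$, and let $\varphi_\delta=\delta^{-d}\varphi(\cdot/\delta)$. By convexity,
$\varphi_\delta*\chi_{(R-\delta)\Omega}\leq\chi_{R\Omega}\leq\varphi_\delta*\chi_{(R+\delta)\Omega}$. Poisson summation gives the claim with
\[
\Delta^\pm(R,x)=R^{-(d-1)/2}(R\pm\delta)^d\sum_{n\neq0}\widehat\varphi(\delta n)\,\widehat{\chi_\Omega}\big((R\pm\delta)n\big)\,e(n\cdot x).
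\]

(2) Insert the classical expansion (see \cite{Hl} or \cite[Lemma 2.3]{CGG2})
\[
\widehat{\chi_\Omega}(\xi)=\sum_{j=0}^d|\xi|^{-\frac{d+1}2-j}\Big(a_j(\xi)e(-h(\xi))+\overline{a_j(-\xi)}\,e(h(-\xi))\Big)+O\big(|\xi|^{-\frac{3(d+1)}2}\big).
\]
Here the $a_j$ are smooth and homogeneous of degree zero, and they are constant for the ball. The factor $(1+\delta N)^J\widehat\varphi(\delta N\xi)e(\pm\delta Nh(\xi))$ has bounded derivatives on $\{1/2\leq|\xi|\leq2\}$, so it can be absorbed into $\psi$.
\end{proof}

In particular, all our estimates for blocks pass to $\Delta_N$ and $\Delta_N^\pm$. Moreover, if $\delta\geq T^{-d}$, then by \eqref{trivial} the pieces $\Delta_N^\pm$ with $N>T^\eps/\delta$ add up to $O(T^{-J})$.

Set $p_0=2(d+1)/(d-1)$. The theorem of Bourgain and Demeter \cite[Theorem 1.1]{BD1} concerns functions $g_i$ on $\R^d$ whose spectra lie within $O(\mu)$ of the paraboloid $\{(\zeta,|\zeta|^2):|\zeta|\lesssim1\}$, above balls of radius $O(\mu^{1/2})$ with $\mu^{1/2}$-separated centres. It states that
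\begin{equation}\label{BD}
\Big\|\sum_ig_i\Big\|_{L^{p_0}}\leq C_\eps\mu^{-\eps}\Big(\sum_i\|g_i\|_{L^{p_0}}^2\Big)^{1/2}.
\end{equation}
By Fubini's theorem and Minkowski's inequality, the $g_i$ may depend on a further variable. The passage from \eqref{BD} to cones is an iteration due to Pramanik and Seeger \cite{PS}, see also \cite{BD1,GO}. We include it in the form we need. By the \emph{sectors of aperture $s$} we mean the cones $\tau$ over the spherical caps of radius $2s$ centred at the points of a maximal $s$-separated subset of the unit sphere.

\begin{lemma}\label{dec}
Let $0<s\leq1$. For each sector $\tau$ of aperture $s$, let $f_\tau$ be a linear combination of the functions $e(Rh(n)+n\cdot x)$ with $n\in\tau\cap\Z^d$ and $N/2\leq|n|\leq2N$. If $w(R)$ is a Schwartz function with spectrum in $[-Ns^2,Ns^2]$, then
\[
\Big\|w\sum_\tau f_\tau\Big\|_{L^{p_0}(\R\times\T^d)}\lesssim s^{-\eps}\Big(\sum_\tau\|wf_\tau\|_{L^{p_0}(\R\times\T^d)}^2\Big)^{1/2}.
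\]
\end{lemma}

\begin{proof}
Multiply by $b(x/L)$, where $b$ is a Schwartz function with compact spectrum, let $L\to+\infty$, and rescale by $N$. We are reduced to the same inequality for functions on $\R^{d+1}$ with spectra in the sets $|\xi|\asymp1$, $|t-h(\xi)|\lesssim s^2$, with $\xi$ within $O(s)$ of $\tau$.

Fix a small $\mu$ which is a power of $1/4$. We may assume $s<\mu$. After a smooth partition of unity with $O_\mu(1)$ terms, a rotation and a dilation, we may also assume that $\xi=(\xi_1,\xi')$ is within $O(\mu)$ of $(1,0)$. Write $h(\xi)=\xi_1\phi(\xi'/\xi_1)$, so that $\nabla^2\phi$ is positive definite. For a dyadic $\sigma\leq\mu$, group the sectors according to the dyadic cube of side $\sigma$ which contains the value of $\xi'/\xi_1$ on their axis. Let $y$ be the centre of such a cube and put $\zeta=\xi'-\xi_1y$. If $s\leq\mu^{1/2}\sigma$, then on the spectrum of the group Taylor's formula gives
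\[
t=\phi(y)\xi_1+\nabla\phi(y)\cdot\zeta+\tfrac12\nabla^2\phi(y)\zeta\cdot\zeta+O(\mu\sigma^2),\qquad|\zeta|\lesssim\sigma.
\]
After a linear change of variables, with $\xi_1$ as the further variable, \eqref{BD} splits this group into the groups of side $\mu^{1/2}\sigma$ at the cost of a factor $C_\eps\mu^{-\eps}$. After at most $2\log s/\log\mu$ steps each group contains $O_\mu(1)$ sectors. If $\mu$ is so small that $C_\eps\leq\mu^{-\eps}$, the total cost is $O(s^{-4\eps})$.
\end{proof}

Decoupling gives a Strichartz estimate on the torus, as in \cite{BD1}, and this estimate improves with the length $T$ of the interval. It also reduces our problem to a limited range of frequencies.

\begin{theorem}\label{abstract}
\textbf{(1)} Every block satisfies
\[
\big\{\E\|F_N\|_{p_0}^{p_0}\big\}^{1/p_0}\lesssim N^\eps\big(N^{-1/2}+T^{-1/p_0}\big).
\]

\textbf{(2)} Let $p_0<P<+\infty$, and suppose that
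\[
\kappa=\frac{d-1}2-\frac1{P-p_0}\geq\frac2{p_0}.
\]
If $[F_N]_P\lesssim N^\eps$ for all blocks with $N\leq T^\kappa$, then $[\Delta]_P\lesssim T^\eps$, and $[\Delta]_p\lesssim1$ for every $p<P$.
\end{theorem}

\begin{proof}
(1) Let $s=\max\{(NT)^{-1/2},N^{-d/(d-1)}\}$, and let $m_\tau$ be the number of integer points of $\tau$ with $N/2\leq|n|\leq2N$. We claim that
\begin{equation}\label{pairs}
\sum_\tau m_\tau^2\lesssim N^{2d}s^{d-1}\log(2N).
\end{equation}
We may assume that $s$ is small. Two such points $n,n'$ in one sector have a coordinate, say the first, with $|n_1|\asymp|n_1'|\asymp N$, and $|n_1n_j'-n_1'n_j|\lesssim N^2s$ for every $j$. If $n_1,n_1'$ are fixed and have greatest common divisor $g$, then $n_1n_j'-n_1'n_j$ takes $O(1+N^2s/g)$ values, each of them $O(g)$ times. The number of pairs is therefore
\[
\lesssim\sum_{g\leq2N}(N/g)^2(g+N^2s)^{d-1}\lesssim N^d\log(2N)+N^{2d}s^{d-1},
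\]
and \eqref{pairs} follows because $N^ds^{d-1}\geq1$.

Split $F_N=\sum_\tau f_\tau$. By the Hausdorff-Young inequality, $\|f_\tau\|_{p_0}\lesssim N^{-(d+1)/2}m_\tau^{1-1/p_0}$ for every real $R$. By H\"older's inequality and \eqref{pairs},
\[
\sum_\tau m_\tau^{2-2/p_0}\leq\Big(\sum_\tau m_\tau\Big)^{\frac{d-1}{d+1}}\Big(\sum_\tau m_\tau^2\Big)^{\frac2{d+1}}\lesssim N^{d+\eps}\big(N^ds^{d-1}\big)^{\frac2{d+1}}.
\]
Apply Lemma \ref{dec} with $w(R)=w_0(R/T)$, where $w_0$ has spectrum in $[-1,1]$ and $|w_0|\geq1$ on $[1,2]$. We obtain the bound $N^{\eps-1/2}(N^ds^{d-1})^{1/(d+1)}$, which is the one required.

(2) Write $\Delta=V+U$ with $V=\sum_{N\leq T^\kappa}\Delta_N$. By hypothesis $[V]_P\lesssim T^\eps$. If $2\leq p<P$, interpolation with \eqref{trivial} gives $[\Delta_N]_p\lesssim N^{-c}$ for some $c>0$, so that $[V]_p\lesssim1$.

Next, $[U]_{p_0}\lesssim T^{\eps-1/p_0}$. Indeed, part (1) applies to the pieces with $T^\kappa<N\leq T^J$, since $\kappa\geq2/p_0$. What remains is $O(T^d)$ in $L^\infty$ and $O(T^{-J/2})$ in $L^2$, hence negligible for large $J$.

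Finally, Lemma \ref{smooth} with $\delta=T^{\eps-\kappa}$ gives
\[
|U|\leq CT^{\eps+1/(P-p_0)}+Z,\qquad Z=|\Delta^+|+|\Delta^-|+|V|,
\]
and $[Z]_P\lesssim T^\eps$ by hypothesis. Lemma \ref{split} with $r=p_0$ now yields $[U]_P\lesssim T^\eps$. Since $[U]_2\lesssim T^{-\kappa/2}$, it follows that $[U]_p\lesssim1$ for $p<P$.
\end{proof}

A first consequence needs no information on the shape of $\Omega$.

\begin{corollary}\label{general}
If $d\geq3$ and $1\leq p<\dfrac{2d(d+2)}{(d+1)(d-2)}$, then
\[
\Big\{\frac1T\int_T^{2T}\|\D(R\Omega-x)\|_{L^p(\T^d)}^2\,dR\Big\}^{1/2}\leq CT^{(d-1)/2}.
\]
\end{corollary}

\begin{proof}
Let $P$ be the endpoint. Then $\kappa=(d-1)(d+2)/(d^2+d+2)\geq2/p_0$, and
\[
b=\frac d{p_0}-\frac dP=\frac{d^2+d+2}{2(d+1)(d+2)}
\]
satisfies $b<1/2$ and $b\kappa=1/p_0$. Bernstein's inequality $\|F_N\|_P\lesssim N^b\|F_N\|_{p_0}$ and part (1) of Theorem \ref{abstract} verify the hypothesis of part (2).
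\end{proof}

For $d=3$ the range is $p<15/2$. For large $d$ the endpoint is $2+6/d+O(d^{-2})$, and so is the upper limit $2d/(d-3)$ imposed by the ball. The earlier endpoints are all $2+2/d+O(d^{-2})$.

\bigskip

We now take $\Omega=B$ and $d\geq4$, and we prepare the circle method. Writing $\psi(\xi)=\omega(|\xi|^2)\exp(-\pi|\xi|^2)$, we have
\begin{equation}\label{circle}
F_N(R,x)=N^{-(d+1)/2}\int_0^1S(R,\alpha)\,\theta(\alpha,x)\,d\alpha,
\end{equation}
where
\[
S(R,\alpha)=\sum_{m\geq1}\omega(m/N^2)\,e(R\sqrt m-\alpha m),\qquad
\theta(\alpha,x)=\sum_{n\in\Z^d}\exp(-\pi|n|^2/N^2)\,e(\alpha|n|^2+n\cdot x).
\]
For $T/2\leq R\leq3T$, Poisson summation gives
\begin{equation}\label{Bprocess}
S(R,\alpha)=N^{3/2}T^{-1/2}\sum_{\lambda\in\alpha+\Z}W_\lambda(R/T)\,e\Big(\frac{R^2}{4\lambda}\Big)+O\big((NT)^{-J}\big),
\end{equation}
where each derivative of $W_\lambda$ is $O(1)$, and $W_\lambda=0$ unless $T/(10N)\leq\lambda\leq4T/N$. Indeed, put $u=R/T$ and $v=\lambda N/T$. The term of index $\lambda$ is
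\[
2N^2\int_{1/2}^2z\,\omega(z^2)\,e\big(NT(uz-vz^2)\big)\,dz.
\]
For $v\notin[1/10,4]$, integration by parts bounds it by $(NT(1+|v|))^{-J}$. Otherwise, complete the square and translate $z$ by $u/(2v)$. After the factor $e(R^2/4\lambda)$ is removed, $u$ occurs only in the amplitude, and the remaining Fresnel integral is $O((NT)^{-1/2})$ together with its derivatives in $u$.

From now on $S$ denotes the main term in \eqref{Bprocess}. This changes $F_N$ by $O((NT)^{-J})$. With $\Lambda=\max\{1,N/T\}$ we have, for every $\alpha$,
\begin{equation}\label{meanS}
\E|S(R,\alpha)|^2\lesssim N^2\Lambda.
\end{equation}
For $N>T$ this holds because \eqref{Bprocess} has $O(1)$ terms. For $N\leq T$ it is the mean value theorem for exponential sums \cite{MV}, since the frequencies $\sqrt m$ are $c/N$-separated.

Consider the Farey dissection of order $N$. Each $\alpha$ lies on the arc of one reduced fraction $a/q$ with $q\leq N$, and $\alpha=a/q+\beta$ with $|\beta|\leq1/(qN)$. For $H=1,2,4,\dots,2N$, let $\mathfrak M_H$ be the set where $H\leq q(1+N^2|\beta|)<2H$, and let $F_N^H$ be its contribution to \eqref{circle}. Given $H$, sums over $q$ will run over $q\leq\min\{N,2H\}$. Let $I_q$ be the interval $|\beta|\leq\min\{1/(qN),2H/(qN^2)\}$, and put
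\begin{gather*}
\sigma_q(R)=\int_{I_q}\ \sideset{}{^*}\sum_{a\bmod q}|S(R,a/q+\beta)|\,d\beta,\qquad
\sigma_q^*(R)=\int_{I_q}\Gamma_q(R,\beta)\,d\beta,\\
\Gamma_q(R,\beta)=\max_{k\bmod q}\Big|\sideset{}{^*}\sum_{a\bmod q}S(R,a/q+\beta)\,e(k\bar a/q)\Big|.
\end{gather*}
The sums are over reduced residues, and $a\bar a\equiv1\pmod q$. Note that $\sigma_q^*\leq\sigma_q$. Finally, let $\chi_q$ be the characteristic function of $\{x:\operatorname{dist}(qx,\Z^d)\leq\eta\}$, where $\eta=N^{\eps-1}H$.

\begin{lemma}\label{arcs}
\textbf{(1)} We have $\E\,\sigma_q^2\lesssim H^2N^{-2}\Lambda^{-1}$ and
\[
|F_N^H(R,x)|\lesssim N^{(d-1)/2}H^{-d/2}\sum_q\sigma_q(R)\chi_q(x)+N^{-J}.
\]

\textbf{(2)} If $d=4$, the last inequality also holds with $\sigma_q^*\log(2N)$ in place of $\sigma_q$.

\textbf{(3)} If $d\geq5$, then $[F_N^H]_2\lesssim N^{-3/2}H$.
\end{lemma}

\begin{proof}
(1) If $a\in\Z$, $\beta\in I_q$ and $W_{a/q+\beta}\neq0$, then
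\begin{equation}\label{rangea}
T/(20N)\leq a/q\leq5T/N.
\end{equation}
So $O(q/\Lambda)$ residues contribute to $\sigma_q$, and their intervals have total length $O(HN^{-2}\Lambda^{-1})$. By \eqref{meanS} we obtain the bound for $\E\,\sigma_q^2$, and also
\begin{equation}\label{L2arcs}
\E\int_{\mathfrak M_H}|S(R,\alpha)|^2d\alpha\lesssim H^2.
\end{equation}
Let $z=N^{-2}-2i\beta$. Poisson summation gives
\begin{equation}\label{theta}
\theta(a/q+\beta,x)=q^{-d}z^{-d/2}\sum_{v\in\Z^d}G(a,v;q)\exp\big(-\pi|x-v/q|^2/z\big),
\end{equation}
where the Gauss sum $G(a,v;q)=\sum_{b\in(\Z/q\Z)^d}e((a|b|^2+v\cdot b)/q)$ has modulus at most $(2q)^{d/2}$. On $\mathfrak M_H$ we have $q|z|\asymp H/N^2$ and $\operatorname{Re}(1/z)\asymp(qN/H)^2$. Therefore
\[
|\theta(\alpha,x)|\lesssim N^dH^{-d/2}\sum_{v}\exp\big(-cN^2H^{-2}|qx-v|^2\big)\lesssim N^dH^{-d/2}\chi_q(x)+N^{-J}.
\]
Since $\int_0^1|S|\,d\alpha\lesssim N$, the claim follows.

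(2) This is Kloosterman's refinement \cite{Kl}. When $d=4$ one has $G(a,v;q)=c\,e(k\bar a/q)$, where $|c|\leq4q^2$, $k\in\Z$, and neither $c$ nor $k$ depends on $a$. To see this, complete the square. If $q$ is odd, $c=q^2$. If $q\equiv2\pmod4$, then $c=4q^2$ when all $v_j$ are odd, and $c=0$ otherwise. If $4\mid q$, then $c=-4q^2$ when all $v_j$ are even, and $c=0$ otherwise.

The endpoints of the arc of $a/q$ are $a/q\pm1/(q(q+q_\pm))$, where $N-q<q_\pm\leq N$ and $q_\pm\equiv\mp\bar a\pmod q$. Hence, for fixed $q$ and $\beta$, the point $a/q+\beta$ lies on the arc of $a/q$ exactly when $\bar a$ belongs to a certain interval modulo $q$. The Fourier coefficients of such an interval have $\ell^1$ norm $O(\log2q)$. Now insert \eqref{theta} into \eqref{circle}, and sum over $a$ before taking absolute values.

(3) Let $c_m=\int_{\mathfrak M_H}S(R,\alpha)e(\alpha m)\,d\alpha$. For $d\geq5$ there are $O(1+m^{d/2-1})$ integer points with $|n|^2=m$. By Parseval's identity,
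\[
\|F_N^H\|_2^2\lesssim N^{-d-1}N^{d-2}\sum_m|c_m|^2=N^{-3}\int_{\mathfrak M_H}|S(R,\alpha)|^2d\alpha,
\]
and \eqref{L2arcs} applies.
\end{proof}

This will suffice when $d\geq6$. In dimensions four and five we also need to know that the functions $\chi_q$ overlap heavily only near rational points.

\begin{lemma}\label{bohr}
Let $2\leq p\leq2d$, let $g_q\geq0$, and put $g=(\sum_qg_q^2)^{1/2}$. Then
\[
\sum_qg_q\chi_q(x)\leq C(H\eta)^{1/2}g+Z(x),\qquad\text{with}\quad\|Z\|_p\lesssim H^\eps\eta^{d/p}g.
\]
\end{lemma}

\begin{proof}
Let $\nu=\sum_q\chi_q$ and $E=\{\nu>48H\eta\}$. Off $E$ the sum is at most $\nu^{1/2}g\lesssim(H\eta)^{1/2}g$. Let $Z$ be its restriction to $E$.

Take $x\in E$, and for each $q$ with $\chi_q(x)=1$ choose $v\in\Z^d$ with $|qx-v|\leq\eta$. For each $j$, the points $(q,v_j)$ lie in the parallelogram $\{(t,u):|t|\leq2H,\ |tx_j-u|\leq\eta\}$, of area $8H\eta$. By Pick's formula, a nondegenerate lattice polygon contains at most six times as many integer points as its area. So the integer points of the parallelogram lie on one line through the origin. Consequently all the fractions $v/q$ equal a single fraction $b/l$ in lowest terms. Every such $q$ is a multiple of $l$ and satisfies $q|x-b/l|\leq\eta$, whence
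\[
\nu(x)\leq\min\Big\{2H,\frac\eta{l\,|x-b/l|}\Big\}.
\]
There are at most $l^d$ fractions with denominator $l$ in $\T^d$. Since $p/2\leq d$, for each fixed $q$ we get
\[
\int_E\nu^{p/2}\chi_q\,dx\leq\sum_{l\mid q}\eta^d\int_{|y|\leq1}\min\{2H,|y|^{-1}\}^{p/2}dy\lesssim H^\eps\eta^d.
\]
By Cauchy's inequality, $Z^p\leq(\nu g^2)^{p/2-1}\,\nu\sum_qg_q^2\chi_q$. It remains to integrate over $E$.
\end{proof}

Dimension four requires two further published results. The first is due to Robert and Sargos \cite[Theorem 2]{RS}. For fixed real $\gamma\neq0,1$, and for all $\delta>0$ and $t\in\R$,
\begin{equation}\label{RS}
\#\big\{m_1,\dots,m_4\asymp M:\ |m_1^\gamma+m_2^\gamma-m_3^\gamma-m_4^\gamma-t|\leq\delta M^\gamma\big\}\lesssim M^\eps(M^2+\delta M^4).
\end{equation}
They state this for $t=0$ and $M<m_i\leq2M$. The general case follows, because by the Fej\'er kernel the count is $\lesssim\delta\int_{|u|\leq1/\delta}|\sum_me(u(m/M)^\gamma)|^4du$, and the reverse inequality holds when $t=0$. The second result is the bound of Bourgain and Demeter \cite[Theorem 4.1(a)]{BD2} for the number of solutions of $n_1+n_2=n_3+n_4$ on a sphere in $\Z^4$:
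\begin{equation}\label{energy}
\Big\|\sum_{n\in\Z^4,\ |n|^2=m}e(n\cdot x)\Big\|_4^4\lesssim m^{2+\eps}.
\end{equation}

\begin{lemma}\label{four}
Let $d=4$.

\textbf{(1)} We have $\E\|F_N\|_4^4\lesssim N^\eps(N^{-2}+N/T)$.

\textbf{(2)} If $T\leq N^3$ and $\ell\in\{2,3\}$, then
\[
\sum_q\E(\sigma_q^*)^2\lesssim N^{\eps-2}H^2\mu_\ell^2,\qquad\text{where}\quad\mu_\ell=\big(N+T^{\ell-2}+T^{\ell-1}/N\big)^{1/(2\ell)}.
\]
\end{lemma}

\begin{proof}
(1) Group the frequencies according to $m=|n|^2$, expand the fourth power, and integrate in $R$ against $T^{-1}|w_0(R/T)|^2$, with $w_0$ as in Theorem \ref{abstract}. Only quadruples with $|\sqrt{m_1}+\sqrt{m_2}-\sqrt{m_3}-\sqrt{m_4}|\leq2/T$ survive. By \eqref{RS} there are $O(N^\eps(N^4+N^7/T))$ of them. By H\"older's inequality and \eqref{energy}, each contributes $O(N^{-10}N^{4+\eps})$.

(2) It suffices to treat a range $Q\leq q<2Q$ with $Q\leq\min\{N,2H\}$. Put $A=QT/N$. By \eqref{Bprocess}, the sum defining $\Gamma_q$ is
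\[
N^{3/2}T^{-1/2}\sum_{a\in\Z,\ (a,q)=1}W_\lambda(R/T)\,e\Big(\frac{R^2}{4\lambda}+\frac{k\bar a}q\Big),\qquad\lambda=\frac aq+\beta.
\]
By \eqref{rangea} only integers $a\asymp A$ occur, so we may assume $A\gtrsim1$. Bound $\Gamma_q^{2\ell}$ by the sum over $k$ of the $2\ell$-th powers, expand, and integrate in $R$ against a smooth majorant supported in $[T/2,3T]$. Let $\epsilon_1,\dots,\epsilon_{2\ell}$ be the resulting signs, half of them positive. The sum over $k$ gives a factor $q$ and forces $\sum\epsilon_i\bar a_i\equiv0\pmod q$. Equivalently, $q$ divides the integer
\[
D=a_1\cdots a_{2\ell}\sum_i\epsilon_i/a_i.
\]
Integration by parts shows that the integral in $R$ is negligible unless $|\sum\epsilon_i/\lambda_i|\leq N^\eps T^{-2}$. For $\beta\in I_q$ we have $|1/\lambda_i-q/a_i|\lesssim H/(QT^2)$. Hence we only need the tuples with
\begin{equation}\label{real}
\Big|\sum_i\epsilon_i/a_i\Big|\lesssim\frac{N^\eps H}{Q^2T^2}\lesssim\frac{N^\eps}{NA^2},
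\end{equation}
a condition which involves neither $q$ nor $\beta$.

Fixing all but four variables and using \eqref{RS} with $\gamma=-1$, we find that \eqref{real} has $O(N^\eps A^{2\ell-4}(A^2+A^3/N))$ solutions. If $D\neq0$, only $O(N^\eps)$ moduli $q$ divide $D$. If $D=0$, we argue as Karatsuba \cite{Ka}. No prime can divide exactly one of the $a_i$, so their product is squarefull. There are $O(A^\ell)$ possible products, and by the divisor bound $O(N^\eps A^\ell)$ tuples. Since $N^3A/T=N^2Q$, $Q\leq N$ and $A\leq T$, we conclude that
\begin{align*}
\sum_{Q\leq q<2Q}\ \sup_{\beta\in I_q}\E\,\Gamma_q^{2\ell}
&\lesssim N^\eps Q\,(N^3/T)^\ell\big(QA^\ell+A^{2\ell-2}+A^{2\ell-1}/N\big)\\
&\lesssim N^\eps Q\,(N^2Q)^\ell\mu_\ell^{2\ell}.
\end{align*}
By H\"older's inequality,
\[
\sum_{Q\leq q<2Q}\E(\sigma_q^*)^2\leq\sum_{Q\leq q<2Q}|I_q|^2\sup_{\beta\in I_q}\E\,\Gamma_q^2\lesssim N^\eps\Big(\frac H{QN^2}\Big)^2Q\cdot N^2Q\,\mu_\ell^2,
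\]
as required.
\end{proof}

We can now prove the theorem for balls, together with its sharpness.

\begin{theorem}\label{ball}
Let $B$ be the unit ball in $\R^d$, $d\geq4$.

\textbf{(1)} If $1\leq p<2d/(d-3)$, then
\[
\Big\{\frac1T\int_T^{2T}\|\D(RB-x)\|_{L^p(\T^d)}^2\,dR\Big\}^{1/2}\leq CT^{(d-1)/2}.
\]

\textbf{(2)} If $2d/(d-3)\leq p\leq+\infty$ and $\eps>0$, then
\[
\Big\{\frac1T\int_T^{2T}\|\D(RB-x)\|_{L^p(\T^d)}^2\,dR\Big\}^{1/2}\leq C_\eps T^{d-2-d/p+\eps}.
\]

\textbf{(3)} For every $\rho>0$ there is $c>0$ such that, for all large $T$, all $1\leq p\leq+\infty$, and all $R\in[T,2T]$ outside a set of measure $\rho T$,
\[
\|\D(RB-x)\|_{L^p(\T^d)}\geq c\big(R^{(d-1)/2}+R^{d-2-d/p}\big).
\]
\end{theorem}

\begin{proof}
Let $P=2d/(d-3)$. The corresponding exponent in Theorem \ref{abstract} is $\kappa=3(d-1)/(d+3)\geq2/p_0$. The main task is to show that
\begin{equation}\label{goal}
[F_N]_P\lesssim N^\eps\qquad\text{for }N\leq T^\kappa.
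\end{equation}
In every dimension $d\geq4$, part (1) of Lemma \ref{arcs} gives
\begin{equation}\label{sup}
[F_N^H]_\infty\lesssim N^{(d-3)/2}H^{2-d/2}.
\end{equation}
If $d\geq6$, we interpolate this with part (3) of that lemma:
\[
[F_N^H]_P\lesssim\big(N^{-3/2}H\big)^{(d-3)/d}\big(N^{(d-3)/2}H^{2-d/2}\big)^{3/d}=H^{3/d-1/2}\leq1.
\]
Summing over $H$ proves \eqref{goal}.

Let $d=4$ or $5$, so that $P\leq2d$. For each $R$ apply Lemma \ref{bohr} with $g_q=N^{(d-1)/2}H^{-d/2}\sigma_q$, replacing $\sigma_q$ by $\sigma_q^*\log(2N)$ when $d=4$. By Lemma \ref{arcs}, $\E\,g^2\lesssim N^\eps(N/H)^{d-3}\Lambda^{-1}$. Since $2d/P=d-3$, it follows that
\[
\eta^{2d/P}\,\E\,g^2\lesssim N^\eps,\qquad
H\eta\,\E\,g^2\lesssim N^{d-4+\eps}H^{5-d}\Lambda^{-1}\lesssim N^\eps\min\{N,T\}.
\]
If $d=4$ and $T\leq N^3$, Lemma \ref{four} gives in addition $H\eta\,\E\,g^2\lesssim N^\eps\mu_\ell^2$. Summing over $H$, we obtain
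\[
|F_N(R,x)|\leq Y(R)+Z(R,x),\qquad[Z]_P\lesssim N^\eps,\qquad\E\,Y^2\lesssim N^\eps\mu^2.
\]
Here we may always take $\mu=\min\{N,T\}^{1/2}$, and when $d=4$ and $T\leq N^3$ we may also take $\mu=\mu_2$ or $\mu=\mu_3$.

If $d=5$, then $P=5$ and $p_0=3$. Lemma \ref{split} and Theorem \ref{abstract} give
\[
[F_N]_5^5\lesssim N^\eps\Big(1+\min\{N,T\}\big(N^{-3/2}+T^{-1}\big)\Big)\lesssim N^\eps.
\]

If $d=4$, then $P=8$, $p_0=10/3$ and $\kappa=9/7$. We may use Lemma \ref{split} with $r=10/3$ and Theorem \ref{abstract}, or with $r=4$ and Lemma \ref{four}. Thus \eqref{goal} follows from either of the conditions
\[
\text{(a)}\quad\mu^{14/3}\lesssim\min\{N^{5/3},T\},\qquad\qquad
\text{(b)}\quad\mu^4\lesssim\min\{N^2,T/N\}.
\]
The case $N=1$ is trivial, so write $T=N^K$ with $K\geq7/9$.
\begin{itemize}
\item If $7/9\leq K\leq1$, then $\mu_3\lesssim N^{1/6}$, and (a) holds.
\item If $1\leq K\leq7/6$, then $\mu_3\lesssim N^{(2K-1)/6}$, and (a) holds because $7(2K-1)/9\leq K$.
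\item If $7/6\leq K\leq2$, then $\mu_2\lesssim N^{1/4}$, and (a) holds.
\item If $2\leq K\leq3$, then $\mu_2^4\lesssim T/N$, and (b) holds.
\item If $K\geq3$, then (b) holds with $\mu=N^{1/2}$.
\end{itemize}

This completes the proof of \eqref{goal}. Theorem \ref{abstract} now gives part (1), and also $[\Delta]_P\lesssim T^\eps$. Moreover, \eqref{sup} and Lemma \ref{smooth} with $\delta=1/T$ give $[\Delta]_\infty\lesssim T^{(d-3)/2}\log T$. By interpolation $[\Delta]_p\lesssim T^{(d-3)/2-d/p+\eps}$ for $p\geq P$, which is part (2).

We turn to part (3). The Fourier coefficient of $\Delta$ at $n=(1,0,\dots,0)$ is
\[
\pi^{-1}\cos\big(2\pi R-(d+1)\pi/4\big)+O(1/R),
\]
and its modulus is at least $\rho$ outside a set of measure $O(\rho T)$. This accounts for the term $R^{(d-1)/2}$. Next, while $R^2$ stays between two consecutive integers, $\D(RB)$ is a constant minus $|B|R^d$, so its derivative with respect to $R^2$ has size $R^{d-2}$. Hence, outside a set of measure $O(\rho T)$,
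\[
\operatorname{dist}(R^2,\Z)\geq\rho\qquad\text{and}\qquad|\D(RB)|\geq\rho R^{d-2}.
\]
For these $R$ and for $|x|\leq\rho/(10R)$, the balls $RB$ and $RB-x$ contain the same integer points. Integrating over these $x$ gives the term $R^{d-2-d/p}$. It remains to replace $\rho$ by a small multiple of itself.
\end{proof}

\bigskip

In the plane we have $p_0=6$, and we return to a general $\Omega$. Bernstein's inequality and Theorem \ref{abstract} bound the supremum of a block, in mean, by $N^\eps(N^{-1/6}+N^{1/3}T^{-1/6})$. This stops being small at $N=T^{1/2}$, just short of what Lemma \ref{smooth} requires. To go further we use wider sectors, which correspond to arcs of $R\,\partial\Omega$ of length $T^{1/3}$. Such an arc fits in a rectangle of bounded area, and on average these rectangles contain few integer points. We write
\[
\langle f\rangle=\big\{\E\sup_x|f(R,x)|^6\big\}^{1/6}.
\]

\begin{lemma}\label{planeblock}
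If $d=2$ and $N\leq T^{3/5}$, then $\langle F_N\rangle\lesssim N^{-1/100}$.
\end{lemma}

\begin{proof}
For $N\leq T^{2/5}$ the bound just mentioned is $O(N^{\eps-1/12})$. Let $T^{2/5}\leq N\leq T^{3/5}$ and $s=T^{-2/3}$. Split $F_N=\sum_\tau f_\tau$ by a smooth angular partition of unity subordinate to the sectors of aperture $s$. Let $T/2\leq R\leq3T$.

Fix $\tau$, take orthonormal coordinates with the first axis along $\tau$, and write $\xi=Nt(1,u)$. By Poisson summation $f_\tau(R,x)=\sum_{k\in\Z^2}I(k+x)$, where
\[
I(y)=N^{1/2}\iint b(t,u/s)\,e\big(Nt\,\Phi(u)\big)\,dt\,du,\qquad\Phi(u)=Rh(1,u)+y_1+y_2u.
\]
The function $b$ has bounded derivatives, and on its support $t\asymp1$, $|u|\lesssim s$ and $\Phi''\asymp T$. Integration by parts in $t$ gives
\begin{equation}\label{kernel}
|I(y)|\lesssim N^{1/2}\int_{|u|\lesssim s}\big(1+N|\Phi(u)|\big)^{-J}du\lesssim T^{-1/2}.
\end{equation}
Put $m(y)=|\Phi(0)|+s|\Phi'(0)|$, and suppose that $m(y)\geq CTs^2$ with $C$ large. Then, on the whole support, either $|\Phi|\gtrsim m(y)$ or $s|\Phi'|\gtrsim m(y)$. Using \eqref{kernel} in the first case and integrating by parts in $u$ in the second, we get $|I(y)|\lesssim N^{1/2}(Nm(y))^{-J}$. Since $NTs^2\geq T^{1/15}$, these points $y=k+x$ contribute $O(T^{-J})$ in total. The other points lie in a rectangle with sides $O(Ts^2)$ and $O(Ts)$. Taking differences, we conclude that
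\[
\|f_\tau\|_\infty\lesssim T^{-1/2}\nu_\tau,
\]
where $\nu_\tau$ is the number of integer points in $\Pi_\tau=\{|y_1|\leq CT^{-1/3},\ |y_2|\leq CT^{1/3}\}$.

A nonzero integer point $k$ belongs to $O(T^{1/3}/|k|)$ of the rectangles $\Pi_\tau$. If $k'$ lies in one of them, then $\det(k,k')=O(1)$. There are $O(g)$ such points with $|k'|\leq|k|$, where $k=gk_0$ with $k_0$ primitive. Therefore
\[
\sum_\tau\nu_\tau^2\lesssim T^{2/3}+T^{1/3}\sum_{g\lesssim T^{1/3}}\ \sum_{0<|k_0|\lesssim T^{1/3}/g}|k_0|^{-1}\lesssim T^{2/3}\log T.
\]
The norms $\|f_\tau\|_2$ do not depend on $R$, and $\sum_\tau\|f_\tau\|_2^2\lesssim1/N$. Since $\|f_\tau\|_6^2\leq\|f_\tau\|_\infty^{4/3}\|f_\tau\|_2^{2/3}$, H\"older's inequality gives
\[
\sum_\tau\ \sup_{T/2\leq R\leq3T}\|f_\tau\|_6^2\lesssim\big(T^{-1/3}\log T\big)^{2/3}N^{-1/3}.
\]

Let $w$ be the convolution of $\chi_{[2T/3,5T/2]}$ with $L^{-1}w_1(\cdot/L)$, where $L=T^{14/15}$ and $w_1$ is a Schwartz function with integral one and spectrum in $[-1,1]$. Then $w$ is bounded, $|w|\geq1/2$ on $[T,2T]$, and $|w(R)|\lesssim(T+|R|)^{-J}$ outside $[T/2,3T]$. Since $Ns^2\geq1/L$, Lemma \ref{dec} applies and gives $\{\E\|F_N\|_6^6\}^{1/6}\lesssim T^{\eps-1/9}N^{-1/6}$. By Bernstein's inequality,
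\[
\langle F_N\rangle\lesssim T^{\eps-1/9}N^{1/6}\leq T^{\eps-1/90}.\qedhere
\]
\end{proof}

\begin{theorem}\label{plane}
Let $\Omega$ be a planar convex body whose boundary is $C^\infty$ with positive curvature.

\textbf{(1)} There are $c,C>0$ such that, for all large $T$,
\[
cT^{1/2}\leq\Big\{\frac1T\int_T^{2T}\sup_{x\in\T^2}|\D(R\Omega-x)|^6\,dR\Big\}^{1/6}\leq CT^{1/2}.
\]

\textbf{(2)} If $R$ is uniformly distributed in $[T,2T]$, then each of
\[
R^{-1/2}\max_{x\in\T^2}\D(R\Omega-x),\qquad R^{-1/2}\min_{x\in\T^2}\D(R\Omega-x)
\]
converges in distribution as $T\to+\infty$.
\end{theorem}

\begin{proof}
(1) Apply Lemma \ref{smooth} with $\delta=T^{-11/20}$. The error $\delta T^{1/2}$ tends to zero, and the pieces $\Delta_N^\pm$ with $N>T^{3/5}$ are negligible. Summing the bounds of Lemma \ref{planeblock} gives $\langle\Delta\rangle\lesssim1$. The lower bound holds for each $R>2$, already in $L^1(\T^2)$, by \cite[Theorem 5]{BCGT}.

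(2) We follow the almost periodicity argument of \cite{Bl,HB}. Fix $M$, and let $V_M$ be the function obtained from $\sum_{N\leq M}\Delta_N$ by keeping only the term $j=0$ in the expansion of $\widehat{\chi_\Omega}$. As $T\to+\infty$, the differences $\sum_{N\leq M}\Delta_N^\pm-V_M$ tend to zero uniformly. The proof of (1) therefore shows that
\[
\limsup_{T\to+\infty}\ \langle\Delta-V_M\rangle\lesssim M^{-1/100}.
\]
Now $\max_xV_M(R,x)$ is a continuous function of finitely many of the exponentials $e(Rh(n))$, so it has a limiting distribution by the Kronecker-Weyl theorem. It differs from $\max_x\Delta(R,x)$ by at most $\sup_x|\Delta-V_M|$. Letting $M\to+\infty$ proves the claim for the maximum, and the minimum is treated in the same way.
\end{proof}

The average over $R$ cannot be removed from Theorem \ref{plane}, because Hardy \cite{Ha} proved that $R^{-1/2}\D(RB)$ is unbounded for the disc.

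\end{document}
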